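\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{results}{Main results}
\newtheorem*{outline}{Outline of the paper}
\theoremstyle{remark}
\newtheorem*{setup}{Set-up}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
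\newcommand{\cV}{\mathcal{V}}
\newcommand{\cat}{\mathsf{C}}
\newcommand{\Mss}{M^{\mu ss}}
\newcommand{\hmu}{\hat{\mu}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{A short construction of the moduli space\\ of slope-semistable pure sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pavel's theorem that slope-semistable pure sheaves have a projective moduli space. The required sections of the determinant line bundle are written down as determinants of Koszul-type complexes, so neither GIT nor an auxiliary moduli space is used. The proof also shows that the weak normality hypothesis of the theorem can be dropped.
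\end{abstract}

\section{Introduction}

In dimension greater than one, the moduli space of slope-semistable sheaves is not constructed as a GIT quotient. One shows instead that a determinant line bundle on a parameter scheme is semiample, and takes the Proj of its ring of invariant sections. The work lies in finding enough sections and in proving that the ring is finitely generated.

Let $(X,\cO(1))$ be a polarized smooth complex projective variety and $c\in K(X)_{\mathrm{num}}$ a class of dimension $d>1$. For a $\C$-scheme $S$ of finite type, let $\cM(S)$ be the set of $S$-flat families $\cE$ of $\hmu$-semistable sheaves of class $c$, up to isomorphism and twist by line bundles on $S$. Each family defines line bundles $\lambda_\cE(u)=\det Rp_{1*}(\cE\otimes p_2^*u)$ on $S$, for $u\in K(X)$. The relevant class is $w_{l',m'}\cdot h^{d-1}$, where $h=1-[\cO(-a)]$ is the class of a divisor of degree $a$ and
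\[
w_{l',m'}=\chi(c(m')\cdot h^{d-1})\,[\cO(l')]-\chi(c(l')\cdot h^{d-1})\,[\cO(m')].
\]

For torsion-free sheaves on surfaces the method goes back to Le Potier \cite{LP} and Li \cite{Li}; see \cite[Ch.~8]{HL}. Greb and Toma \cite{GT} extended it to higher dimensions, and Pavel \cite{Pa} to pure sheaves. These authors restrict a family to a complete intersection and pull back sections from a moduli space of one-dimensional sheaves. For $d>2$ the restricted family may fail to be flat, so the sections have to be extended across a closed subset of the base. This is why \cite{GT,Pa} work with weakly normal varieties. The later construction in \cite{Pa2} avoids this hypothesis, but uses a stronger stability condition. For a survey see \cite{PT}.

\begin{results}
We reprove the Main Theorem of \cite{Pa}. The argument is shortened in three places.

\begin{enumerate}[wide]
\item We let the equations of the complete intersection vary in an affine space $\Pi$. Over every point of the base $S$, the bad equations have codimension at least two in $\Pi$. Sections therefore extend over $S\times\Pi$ by Hartogs' theorem \emph{in the direction of $\Pi$}, however singular $S$ is. This replaces the study of flatness under restriction and the extension lemma for weakly normal varieties. Our model is the construction of Chow forms by Mumford, Fogarty and Knudsen \cite{GIT,Fo,KM}. Faltings \cite{Fa} on curves and Hein \cite{He} on surfaces also used determinantal sections in place of GIT.

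\item We treat one sheaf at a time, with degrees that depend on the sheaf. This is possible because all choices give the same line bundle, up to scaling and up to a multiple of the semiample Chow line bundle. No uniform bounds are needed, and a dimension count replaces Simpson's moduli space.

\item One noetherian induction proves finite generation of the section ring. It replaces the equivariant Stein factorization and the Iitaka $G$-fibration of \cite{Pa}.
\end{enumerate}

Let $\cat$ be either the category of $\C$-schemes of finite type or its full subcategory of weakly normal varieties (which may be reducible).

\begin{mainthm}
Fix $a\geq1$. For all sufficiently large $m'$ and all $l'>m'$, there are a projective scheme $\Mss$ in $\cat$, an ample line bundle $\cA$ on it, an integer $e>0$ and a natural transformation $\Psi:\cM|_\cat\to\Hom(-,\Mss)$ with the following properties.
\begin{enumerate}[(1)]
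\item For every family $\cE$ over $S\in\cat$, the morphism $\Psi_\cE:S\to\Mss$ satisfies
\[
\Psi_\cE^*\cA\cong\lambda_\cE(w_{l',m'}\cdot h^{d-1})^e.
\]
\item Suppose that $(M',\cA',e',\Psi')$ also satisfies (1), with $M'$ any projective scheme, $\cA'$ ample and $e'>0$. Then $e\mid e'$, and there is a unique morphism $\phi:\Mss\to M'$ with $\Psi'=\phi\circ\Psi$. It satisfies $\phi^*\cA'\cong\cA^{e'/e}$.
\end{enumerate}
These properties determine $(\Mss,\cA,e)$ up to isomorphism.
\end{mainthm}

In \cite{Pa} the theorem is stated for $a\gg0$ and $l'\gg m'\gg0$, and for all schemes of finite type only when $d=2$. The condition $\Psi'=\phi\circ\Psi$ is implicit there; without it, $\phi$ could be composed with an automorphism of $(\Mss,\cA)$. We do not revisit the description of the points of $\Mss$.
\end{results}

\begin{outline}
Section~\ref{s:prelim} lists the classical results we use. Section~\ref{s:restr} concerns a single sheaf: we restrict it to dimension one and find a matrix that is invertible on its sections. Section~\ref{s:semiample} deduces semiampleness, Section~\ref{s:finite} proves finite generation, and Section~\ref{s:moduli} proves the Main Theorem. No result of \cite{Pa} or \cite{Pa2} is used.
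\end{outline}

\section{Preliminaries}\label{s:prelim}

As in \cite{Pa}, we take $\cO(1)$ very ample (but see Remark~\ref{r:ample}). A \emph{form} of degree $a\geq1$ is an element of $W_a=H^0(X,\cO(a))$. A sequence of forms $f=(f_1,\dots,f_j)$ is \emph{$E$-regular} if each $f_i$ acts injectively on $E/(f_1,\dots,f_{i-1})E$.

Write $\chi(E(k))=\sum_i\alpha_i(E)k^i/i!$. A sheaf $E$ of dimension $d$ has multiplicity $r(E)=\alpha_d(E)$ and slope $\hmu(E)=\alpha_{d-1}(E)/r(E)$. We call it \emph{semistable} (resp.\ \emph{stable}) if it is pure and $\hmu(F)\leq\hmu(E)$ (resp.\ $<$) whenever $F\subset E$ and $0<r(F)<r(E)$. We use Harder--Narasimhan and Jordan--H\"older filtrations, always with pure factors \cite[Sect.~1.6]{HL}. For $d\geq2$ put
\[
\delta(E)=\alpha_{d-2}(E)-\tfrac12r(E)\hmu(E)^2 .
\]
Twisting by $\cO(k)$ adds $k$ to $\hmu$ and does not change $\delta$.

\subsection{Classical results}

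\begin{enumerate}[(A)]
\item \emph{Boundedness and openness.} Semistable sheaves of class $c$ form a bounded family, and semistability is open in flat families \cite[Thm.~3.3.7 and the proof of Prop.~2.3.1]{HL}. We fix $m_0$ such that $E(k)$ is globally generated and has no higher cohomology, for all such $E$ and all $k\geq m_0$. By spreading out, $m_0$ also works over extension fields of $\C$.

\item \emph{Bertini.} If $E$ is pure of positive dimension, a general form $f$ of any given degree is $E$-regular and $E/fE$ is pure \cite[Cor.~1.1.14]{HL}.

\item \emph{Bogomolov's inequality.} A semistable torsion-free sheaf of rank $r$ on $\PP^d$, $d\geq2$, has $\Delta=2rc_2-(r-1)c_1^2\geq0$ \cite[Thm.~7.3.1]{HL}.

\item \emph{Langton's theorem.} Let $\Bbbk\supset\C$ be algebraically closed, $O=\Bbbk[[\varpi]]$ and $K=\Bbbk((\varpi))$. A semistable sheaf on $X_K$ extends to an $O$-flat sheaf $E$ on $X_O$ with $E_\Bbbk$ semistable \cite{Lt}, \cite[Thm.~2.B.1]{HL}.
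\end{enumerate}

\begin{remark}
The formulation of (D) in \cite{HL} allows $E_\Bbbk$ to have torsion, supported on a set $Z$ of dimension at most $d-2$. To remove it, replace $E$ by $E'=j_*j^*E$, where $j:X_O\setminus Z\to X_O$. This sheaf is coherent, since $Z$ has codimension at least two in the closure of each associated point of $E$ \cite[IV, \S5.11]{EGA}. It is $O$-flat, and $E'_\Bbbk\subset j_*j^*E_\Bbbk$ is pure. As $E'_\Bbbk$ agrees with $E_\Bbbk$ off $Z$, it is semistable.
\end{remark}

\subsection{Projection to $\PP^d$}\label{ss:proj}

We use a device of Simpson \cite{Si}. Let $F$ be pure of dimension $d\geq1$, with scheme-theoretic support $Y$. Choose a basis $x_0,x_1,\dots$ of $W_1$ such that $x_0,\dots,x_d$ have no common zero on $Y$. These forms define a finite morphism $\pi:Y\to\PP^d$. The sheaf $\pi_*F$ is torsion-free and has the same Hilbert polynomial as $F$. Subsheaves of $F$ correspond to subsheaves $N\subset\pi_*F$ with $x_iN\subset N(1)$ for all $i$.

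For $N$ torsion-free of rank $r$ on $\PP^d$, Riemann--Roch gives $r(N)=r$ and
\begin{equation}\label{e:RR}
\hmu(N)=\frac{c_1(N)}{r}+\frac{d+1}{2},\qquad
\delta(N)=-\frac{\Delta(N)}{2r}-\frac{r(d+1)}{24}\quad(d\geq2).
\end{equation}
In particular, distinct slopes of pure $d$-dimensional sheaves of multiplicity at most $r$ differ by at least $1/r^2$.

\section{Restriction theorems}\label{s:restr}

\subsection{Restriction to a divisor}

Here we keep the strategy of Langer \cite[Thm.~5.2]{La} and Pavel \cite[Sect.~3]{Pa}, which is to apply Bogomolov's inequality to an elementary transformation. A single additive function does the bookkeeping.

\begin{lemma}\label{l:bog}
If $F$ is semistable of dimension $d\geq2$ and multiplicity $r$, then $\delta(F)\leq r^3$.
\end{lemma}

\begin{proof}
Let $N_\bullet$ be the Harder--Narasimhan filtration of $\pi_*F$, with factors of ranks $r_i$ and slopes $\mu_1>\mu_2>\cdots$. If $\mu_i>\mu_{i+1}+1$, then $\Hom(N_i,(\pi_*F/N_i)(1))=0$, so $N_i$ comes from a subsheaf that destabilizes $F$. Hence $\mu_i-\mu_{i+1}\leq1$, and $|\mu_i-\hmu(F)|\leq r$ for all $i$. The factors have $\delta\leq0$ by (C) and \eqref{e:RR}. Therefore
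\[
\delta(F)=\sum_i\delta(N_i/N_{i-1})+\frac12\sum_ir_i(\mu_i-\hmu(F))^2\leq r^3.\qedhere
\]
\end{proof}

\begin{theorem}\label{t:restr}
Let $E$ be stable of dimension $d\geq2$, multiplicity $r$ and slope $\mu$. Let $f$ be an $E$-regular form of degree $a>4r^2(r^3-\delta(E))$ such that $E/fE$ is pure. Then $E/fE$ is stable of slope $\mu-a/2$.
\end{theorem}

\begin{proof}
The sequence $0\to E(-a)\to E\to E/fE\to0$ shows that $E/fE$ has multiplicity $ar$ and slope $\mu-a/2$. Consider the additive function
\[
\psi=\alpha_{d-2}-(\mu-a/2)\,\alpha_{d-1}+\tfrac12\mu(\mu-a)\,\alpha_d .
\]
We must show that $\psi(Q)<0$ for every $Q\subset E/fE$ with $0<r(Q)<ar$. On $d$-dimensional sheaves,
\begin{equation}\label{e:psi}
\psi(F)=\delta(F)-\tfrac12r(F)\bigl(\mu-\hmu(F)\bigr)\bigl(\hmu(F)-\mu+a\bigr).
\end{equation}
Let $E'\subset E$ be the preimage of $Q$. Then $\mu-a<\hmu(E')<\mu$ and
\[
\psi(Q)=\psi(E')-\psi(E(-a))=\psi(E')-\delta(E).
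\]

Let $F_1,F_2,\dots$ be the Harder--Narasimhan factors of $E'$. Their slopes lie in $[\mu-a,\mu]$, because the first is a subsheaf of $E$ and the last receives a nonzero map from $E(-a)$. Moreover $\hmu(F_1)\geq\hmu(E')>\mu-a$. Also $\hmu(F_1)<\mu$, either by the stability of $E$ or because $F_1=E'$. So for $F_1$ the two parentheses in \eqref{e:psi} are at least $1/r^2$. Their sum is $a$, so their product is at least $a/(2r^2)$. By Lemma~\ref{l:bog},
\[
\psi(E')=\sum_i\psi(F_i)\leq\sum_ir(F_i)^3-\frac{a}{4r^2}\leq r^3-\frac{a}{4r^2}<\delta(E).\qedhere
\]
\end{proof}

\subsection{Restriction to dimension one}

\'Alvarez-C\'onsul and King \cite{AK} showed, using semi-invariants of quivers, that matrices of forms detect Gieseker-semistability. We need this only for stable sheaves of dimension one. We prove that case by a dimension count of the kind used for quivers in \cite[Sect.~4]{B+}.

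\begin{prop}\label{p:curve}
Let $F$ be stable of dimension one and slope $\mu$, and let $\kappa>0$ be an integer with $\kappa\mu\in\mathbb Z$. For $l\gg m\gg0$ put $p=\kappa(l+\mu)$ and $q=\kappa(m+\mu)$. Then a general $q\times p$ matrix $\beta$ with entries in $W_{l-m}$ induces a bijection
\[
\beta:H^0(F(m))^{p}\longrightarrow H^0(F(l))^{q}.
\]
\end{prop}

\begin{proof}
Put $r=r(F)$ and take $m$ such that $F$ is $m$-regular. Then $n:=h^0(F(m))=r(m+\mu)$, and both spaces have dimension $np$. Let $U\subset H^0(F(m))$ be a nonzero proper subspace. It generates a subsheaf $F'(m)\subset F(m)$, of multiplicity $r'$ say. We claim that for $m\gg0$, independently of $U$,
\begin{equation}\label{e:two}
\dim U<r'(m+\mu),\qquad \dim(W_jU)\geq r'(j-r+1)\quad\text{for }j\geq r.
\end{equation}

The first inequality is clear if $r'=r$. Suppose $r'<r$. If $H^1(F'(m))=0$, then $\dim U\leq\chi(F'(m))<r'(m+\mu)$ by stability. Otherwise, project to $\PP^1$ as in Section~\ref{ss:proj}. The bundle $\pi_*F'\subset\pi_*F$ is a sum of $r'$ line bundles of degree at most $b$, where $b$ depends only on $\pi_*F$. One summand of $\pi_*F'(m)$ has no sections, so $\dim U\leq(r'-1)(m+b+1)<r'(m+\mu)$ for $m\gg0$.

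For the second inequality, consider the generic fibre of $\pi_*F'$, a vector space of dimension $r'$ over $\C(\PP^1)$. It is generated by $U/x_0^m$ under the operators $x_i/x_0$. The subspace obtained by applying at most $j$ operators grows strictly with $j$ until it is the whole space. Hence $W_rU$ contains $r'$ sections that are linearly independent over $\C[x_0,x_1]$. Multiplying them by the monomials of degree $j-r$ in $x_0,x_1$ proves the claim.

Now fix $m$. By \eqref{e:two}, $q\dim(W_{l-m}U)-p\dim U$ is bounded below by one of finitely many strictly increasing linear functions of $l$. So for $l\gg m$ and all $U$,
\begin{equation}\label{e:count}
q\dim(W_{l-m}U)\geq kp+k(n-k),\qquad k=\dim U.
\end{equation}
This also holds for $U=H^0(F(m))$, since then $W_{l-m}U=H^0(F(l))$ by regularity.

The vectors $v\in H^0(F(m))^p$ whose entries span some $k$-dimensional subspace $U$ form a variety of dimension $kp+k(n-k)$. For each of them, the equation $\beta v=0$ imposes $q\dim(W_{l-m}U)$ independent linear conditions on $\beta$. By \eqref{e:count}, the set $\{(v,\beta):v\neq0,\ \beta v=0\}$ has dimension at most that of the space of matrices. Its nonempty fibres over that space have positive dimension, because $v$ can be rescaled. Thus a general $\beta$ is injective, hence bijective.
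\end{proof}

\begin{cor}\label{c:matrix}
Let $E$ be semistable of dimension $d$. There is an $E$-regular sequence $f=(f_1,\dots,f_{d-1})$, with quotient $\bar E=E/fE$, such that for $l\gg m\gg0$ some matrix of forms induces a bijection $H^0(\bar E(m))^p\to H^0(\bar E(l))^q$ with $p>q>0$.
\end{cor}

\begin{proof}
Let $E_i$ be the factors of a Jordan--H\"older filtration of $E$. Choose $f_1,\dots,f_{d-1}$ one after the other, each general of sufficiently large degree. By (B) and Theorem~\ref{t:restr}, $f$ is regular on every $E_i$, and the sheaves $E_i/fE_i$ are stable of dimension one and of the same slope. It follows that $f$ is $E$-regular and that $\bar E$ is an iterated extension of the $E_i/fE_i$. A general matrix as in Proposition~\ref{p:curve} works for all these factors at once. Their twists by $m$ and $l$ have no $H^1$, so it works for $\bar E$.
\end{proof}

\section{Semiampleness of determinant line bundles}\label{s:semiample}

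\begin{setup}
A linear algebraic group $G$ acts on a $\C$-scheme $S$ of finite type, possibly nonreduced, and $\cE$ is an equivariant flat family over $S$ of semistable sheaves of class $c$. Their multiplicity is $r$ and their slope is $\mu$.
\end{setup}

The map $\lambda=\lambda_\cE:K(X)\to\Pic^G(S)$ is a homomorphism compatible with base change \cite[Sect.~8.1]{HL}. We extend it $\Q$-linearly. An element of $\Pic^G(S)_\Q$ is \emph{free at $s$} if a positive multiple of it is represented by a line bundle with an invariant section that is nonzero at $s$. This condition is open in $s$ and is preserved by nonnegative linear combinations.

\subsection{Sections from Koszul complexes}

\begin{lemma}\label{l:det}
Let $\Pi$ be an affine space with trivial $G$-action, and let $C=[C_n\to\dots\to C_0]$ be an equivariant complex of vector bundles on $S\times\Pi$ with $\sum(-1)^i\rk C_i=0$. Let $Z$ be the closed set of points at which the fibre of $C$ has homology in some degree $\geq2$. Assume that $Z$ meets $\{s\}\times\Pi$ in codimension at least two, for every closed point $s$. Then $\det C=\bigotimes(\det C_i)^{(-1)^i}$ has an invariant section on $S\times\Pi$ that is nonzero wherever the fibre of $C$ is exact.
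\end{lemma}

\begin{proof}
Off $Z$, the sheaf $Q=\Coker(C_2\to C_1)$ is a vector bundle resolved by $C_n\to\dots\to C_1$, and $\rk Q=\rk C_0$. So $\theta=\det(Q\to C_0)$ is an invariant section of $\det C$ off $Z$. It is nonzero where the fibre of $C$ is exact.

By constructibility, the assumption on $Z$ holds for all points $s\in S$. The projection $S\times\Pi\to S$ is flat with regular fibres, so $\cO_{S\times\Pi}$ has depth at least two at every point of $Z$ \cite[IV, 6.3.1]{EGA}. Hence $\theta$ extends uniquely across $Z$. By uniqueness the extension is invariant.
\end{proof}

\begin{lemma}\label{l:codim}
Let $E$ be pure of dimension $d$ and $\Pi=W_{a_1}\times\dots\times W_{a_j}$, where $1\leq j\leq d$. A closed subset of $\Pi$ that contains no $E$-regular sequence has codimension at least two.
\end{lemma}

\begin{proof}
We show that every hypersurface $\{g=0\}\subset\Pi$ contains an $E$-regular sequence. Let $f_i$ be the last form on which $g$ depends. Choose $f_1,\dots,f_{i-1}$ general. Then $g$ is still nonconstant in $f_i$. By (B), these forms are $E$-regular and the quotient is pure of dimension $d-i+1\geq1$. The zero divisors on this quotient are the forms that vanish on a component of its support. They lie in finitely many subspaces of $W_{a_i}$ of codimension at least two. So we can choose $f_i$ outside these subspaces with $g=0$, and then choose the remaining forms general.
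\end{proof}

Put $y=[\cO(1)]\in K(X)$. For $k\geq m_0$, the sheaf $\cV_k=p_{1*}\cE(k)$ is an equivariant vector bundle with fibres $H^0(\cE_s(k))$ and determinant $\lambda(y^k)$. For $f\in\Pi=\prod W_{a_i}$ let
\[
K_f=\bigotimes_i\,[\cO(-a_i)\xrightarrow{f_i}\cO]
\]
be the Koszul complex. All two-term complexes are placed in homological degrees $1,0$.

\begin{prop}\label{p:theta}
Let $s_0\in S$ be a closed point and $f^0$ an $\cE_{s_0}$-regular sequence of degrees $a_1,\dots,a_j$, with $1\leq j\leq d$ and quotient $\bar E$. Let $l>m\geq m_0+\sum a_i$. Suppose that a matrix of forms $\beta$ induces a bijection $H^0(\bar E(m))^p\to H^0(\bar E(l))^q$. Then the class
\[
u=(qy^l-py^m)\prod_i(1-y^{-a_i})
\]
satisfies $\chi(c\cdot u)=0$, and $\lambda(u)$ is free at $s_0$.
\end{prop}

\begin{proof}
The multiplication maps $W_b\otimes\cV_k\to\cV_{k+b}$ define an equivariant complex $C$ of vector bundles on $S\times\Pi$ whose fibre at $(s,f)$ is
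\[
H^0\bigl(X,\ \cE_s\otimes K_f\otimes[\cO(m)^p\xrightarrow{\beta}\cO(l)^q]\bigr),
\]
with $H^0$ taken term by term. Its determinant is the pullback of $\lambda(u)$, and the alternating sum of its ranks is $\chi(c\cdot u)$.

Suppose that $f$ is $\cE_s$-regular, with quotient $F$. For $k=m,l$, the complex $\cE_s\otimes K_f(k)$ resolves $F(k)$ by sheaves without higher cohomology. So the fibre of $C$ at $(s,f)$ is quasi-isomorphic to
\[
[H^0(F(m))^p\xrightarrow{\beta}H^0(F(l))^q].
\]
It thus has no homology in degrees $\geq2$, and at $(s_0,f^0)$ it is exact. In particular $\chi(c\cdot u)=0$. By Lemma~\ref{l:codim} we may apply Lemma~\ref{l:det}. Restrict the resulting section to $S\times\{f^0\}$.
\end{proof}

\subsection{The semiampleness theorem}

As $y-1$ is nilpotent, $z=\log y$ is a well-defined nilpotent element of $K(X)_\Q$. We write $y^k=\exp(kz)$ for all $k\in\Q$. Expanding the Hilbert polynomial $\chi(c\cdot y^k)$ gives $\chi(c\cdot z^i)=\alpha_i(c)$. The next lemma is in essence due to Knudsen and Mumford \cite{KM}; the class $\lambda(z^{d+1})$ is the Chow line bundle.

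\begin{lemma}\label{l:chow}
We have $\lambda(z^i)=0$ for $i\geq d+2$, and $\lambda(z^{d+1})$ is free at every point.
\end{lemma}

\begin{proof}
Let $\Pi=W_1^{d+2}$ and $k\geq m_0+d+2$. Consider the complex on $S\times\Pi$ with fibres $H^0(\cE_s\otimes K_f(k))$. A fibre is exact unless the $d+2$ forms have a common zero on the support of $\cE_s$, and this happens in codimension at least two in $\Pi$. The section given by Lemma~\ref{l:det} therefore vanishes on no hypersurface of $\{s\}\times\Pi$, so it vanishes nowhere. Thus $\lambda(y^k(1-y^{-1})^{d+2})=0$. These powers $y^k$ span $\Q[z]$, and $1-y^{-1}$ is $z$ times a unit. This proves the first assertion.

For the second, apply Proposition~\ref{p:theta} to $d$ general linear forms. Take $p=q=1$ and $l=m+1$, and let $\beta$ be a linear form with no zero on the finite support of $\bar E$. Then $u\equiv z^{d+1}$ modulo $z^{d+2}$.
\end{proof}

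\begin{theorem}\label{t:semiample}
Put $u_t=-z^{d-1}+\mu z^d+tz^{d+1}$. For all sufficiently large $t\in\Q$, the class $\lambda(u_t)$ is free at every point of $S$. Consequently, for any $a\geq1$ and all $l'>m'\gg0$, a positive power of $\lambda(w_{l',m'}\cdot h^{d-1})$ is generated by invariant sections.
\end{theorem}

\begin{proof}
Let $s\in S$ be a closed point. Corollary~\ref{c:matrix} and Proposition~\ref{p:theta} give a class $u$ with $\lambda(u)$ free at $s$ and $\chi(c\cdot u)=0$. Its expansion in $z$ begins with $(q-p)a_1\cdots a_{d-1}z^{d-1}$, and $q<p$. The equation $\chi(c\cdot u)=0$ determines the next coefficient. So, modulo $z^{d+2}$, the class $u$ is a positive multiple of $u_{t(s)}$ for some $t(s)\in\Q$. By Lemma~\ref{l:chow}, $s$ has a neighbourhood on which
\[
\lambda(u_t)=\lambda(u_{t(s)})+(t-t(s))\,\lambda(z^{d+1})
\]
is free for all $t\geq t(s)$. Finitely many such neighbourhoods cover $S$, which proves the first assertion.

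Put $\bar\mu=\mu-(d-1)a/2$, so that $\chi(c(k)\cdot h^{d-1})=ra^{d-1}(k+\bar\mu)$. Then
\begin{align*}
w_{l',m'}&=ra^{d-1}(l'-m')\,y^{-\bar\mu}\bigl(-1+\tfrac12(l'+\bar\mu)(m'+\bar\mu)z^2+\cdots\bigr),\\
h&=az\,y^{-a/2}\bigl(1+\tfrac1{24}a^2z^2+\cdots\bigr).
\end{align*}
Hence $w_{l',m'}\cdot h^{d-1}\equiv ra^{2d-2}(l'-m')\,u_t$ modulo $z^{d+2}$, where
\[
t=\tfrac12(l'+\bar\mu)(m'+\bar\mu)-\tfrac12\mu^2-\tfrac1{24}(d-1)a^2 .
\]
This tends to infinity with $m'$, uniformly in $l'>m'$.
\end{proof}

\begin{remark}\label{r:ample}
Replacing $\cO(1)$ by $\cO(k)$ turns $u_t$ into $k^{d-1}u_{k^2t}$. So Lemma~\ref{l:chow} and Theorem~\ref{t:semiample} also hold when $\cO(1)$ is only ample. Very ampleness is not used below.
\end{remark}

\section{Finite generation of the section ring}\label{s:finite}

Let a linear algebraic group $G$ act on a $\C$-scheme $R$ of finite type. We assume the following variant of the $G$-properness of \cite[Sect.~5]{Pa}.
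\begin{enumerate}[label=(L)]
\item For all $O\subset K$ as in (D), every $K$-point of $R$ has a $G(K)$-translate that extends to an $O$-point.
\end{enumerate}
The induction in the next proof is of a familiar kind; compare \cite[Thm.~4.16]{Al} and the d\'evissage in \cite[Sect.~5]{Pa}.

\begin{theorem}\label{t:finite}
Let $\cL$ be an equivariant line bundle on $R$ and $B=\bigoplus_{k\geq0}H^0(R,\cL^k)^G$. If $\nu>0$ and $s_0,\dots,s_n\in B_\nu$ have no common zero, then $B$ is a finite module over its subring $A=\C[s_0,\dots,s_n]$.
\end{theorem}

\begin{proof}
Let $T=\Spec_R\bigoplus_{k\geq0}\cL^k$, so that $B=\Gamma(\cO_T)^G$. We first observe:
\begin{itemize}
\item[$(*)$] if $\tau\in T(K)$ and all $s_i(\tau)$ lie in $O$, then a $G(K)$-translate of $\tau$ extends to an $O$-point.
\end{itemize}
Indeed, by (L) we may assume that the image of $\tau$ in $R$ extends. Trivialize $\cL$ over this $O$-point, and let $x\in K$ be the fibre coordinate of $\tau$. Some $s_i(\tau)$ is $x^\nu$ times a unit of $O$, so $x\in O$.

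We show by noetherian induction that $\Gamma(\cO_Z)^G$ is finite over $A$ for every $G$-stable closed subscheme $Z\subset T$. Let $Z$ be nonempty and let $\xi$ be one of its generic points.

Suppose first that some nonzero $b\in\Gamma(\cO_Z)^G$ vanishes at $\xi$. Then $b$ is nilpotent in $\cO_{Z,\xi}$, so the ideal sheaf $\Ann(b)$ is nonzero. The induction hypothesis applies to both ends of the equivariant sequence
\[
0\to\cO_Z/\Ann(b)\xrightarrow{\ b\ }\cO_Z\to\cO_Z/(b)\to0 .
\]
Since $\Gamma(-)^G$ is left exact and $A$ is noetherian, we are done.

Otherwise $\Gamma(\cO_Z)^G$ embeds in the residue field $\C(\xi)$. This field is finitely generated, so the integral closure in it of the image $\bar A$ of $A$ is finite over $A$, by Noether's theorem. It remains to see that each $b\in\Gamma(\cO_Z)^G$ is integral over $\bar A$. If not, $1/b$ is a nonunit of $\bar A[1/b]$, so some discrete valuation ring of $\C(\xi)$ contains $\bar A$ but not $b$ \cite[II, 7.1.7]{EGA}. Completing it and extending its residue field gives $\tau\in Z(K)$ with all $s_i(\tau)\in O$ and $b(\tau)\notin O$. By $(*)$, a translate $g\tau$ extends to an $O$-point, which lies in $Z$ because $Z$ is closed and $G$-stable. Then $b(\tau)=b(g\tau)\in O$, a contradiction.
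\end{proof}

\section{A moduli space of slope-semistable sheaves}\label{s:moduli}

Let $P$ be the Hilbert polynomial of $c$, and put $V=\C^{P(m_0)}$ and $G=\GL(V)$. Let $R\subset\Quot(V\otimes\cO(-m_0),P)$ be the open subscheme of semistable quotients $E$ of class $c$ for which $V\to H^0(E(m_0))$ is bijective. Let $\cF$ be its universal family. Condition (L) holds for $R$: extend the sheaf given by a $K$-point using (D), and choose a basis of the free $O$-module $H^0(E(m_0))$.

We recall the standard properties of the weak normalization $Y^{wn}\to Y$ (see \cite[Sect.~2.3]{GT}). It is finite and bijective, $Y^{wn}$ is reduced, and a morphism from a weakly normal variety to $Y$ lifts uniquely to $Y^{wn}$. Moreover $G\times Y^{wn}$ is weakly normal. If $\cat$ is the category of weakly normal varieties, we replace $R$ by $R^{wn}$. The action of $G$ lifts, and (L) persists by finiteness. In both cases $R$ and $G\times R$ now belong to $\cat$.

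For a family $\cE$ over $S\in\cat$, local frames of $p_{1*}\cE(m_0)$ give local morphisms to $R$ that pull $\cF$ back to $\cE$. On overlaps these morphisms differ by the action of $G$. So an invariant morphism $R\to Y$ defines a natural transformation $\cM|_\cat\to\Hom(-,Y)$. Conversely, a natural transformation $\Psi$ is determined by $\Psi_\cF$, which is invariant because the two pullbacks of $\cF$ to $G\times R$ are isomorphic. We may thus identify natural transformations with invariant morphisms from $R$.

\begin{proof}[Proof of the Main Theorem]
Take $l'>m'$ as in Theorem~\ref{t:semiample} for the family $\cF$, and put
\[
\cL=\lambda_\cF(w_{l',m'}\cdot h^{d-1}),\qquad B=\bigoplus_{k\geq0}H^0(R,\cL^k)^G,\qquad \Mss=M=\Proj B .
\]
Let $\Sigma$ be the set of $\nu>0$ such that $B_\nu$ has no common zero on $R$. It is closed under addition, and nonempty by Theorem~\ref{t:semiample}. Hence there is a canonical invariant morphism $\varphi:R\to M$, which defines $\Psi$. Put $e=\gcd\Sigma$.

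If $s_0,\dots,s_n\in B_\nu$ have no common zero on $R$, then by Theorem~\ref{t:finite}
\begin{equation}\label{e:cover}
M=D_+(s_0)\cup\dots\cup D_+(s_n),
\end{equation}
and the morphism $(s_0:\dots:s_n):M\to\PP^n$ is finite. So $M$ is projective and $\cO_M(\nu)$ is an ample line bundle.

\emph{Property (1).} Write $e=\nu-\nu'$ with $\nu,\nu'\in\Sigma$. By \eqref{e:cover}, $M$ is covered by the sets $D_+(ss')$ with $s\in B_\nu$ and $s'\in B_{\nu'}$. On each of them $s/s'$ is a unit of degree $e$. Therefore $\cA=\cO_M(e)$ is a line bundle with $\cA^k=\cO_M(ke)$, so it is ample, and $\varphi^*\cA\cong\cL^e$ equivariantly. For a family $\cE$ over $S$, the pullbacks of this isomorphism under the local morphisms to $R$ agree on overlaps, by equivariance. They glue to the isomorphism in (1).

\emph{Property (2).} Put $\varphi'=\Psi'_\cF$. By assumption, $\cL^{e'}\otimes(\varphi'^*\cA')^{-1}$ has a nowhere vanishing section $\sigma$. We first make $\sigma$ invariant. For a closed point $x\in R$, the function $g\mapsto(g\sigma)(x)/\sigma(x)$ is a unit on $\SL(V)$, hence equal to $1$. So the average of $\sigma$ over the compact group $\mathrm{SU}(V)$ is an $\SL(V)$-invariant section that vanishes nowhere. It is $G$-invariant, because scalars act with weight $\pm e'\chi(c\cdot w_{l',m'}\cdot h^{d-1})=0$.

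Pullback by $\varphi'$ now gives a ring homomorphism
\[
\rho:B'=\bigoplus_{k\geq0}H^0(M',\cA'^k)\longrightarrow B,\qquad\rho(B'_k)\subset B_{ke'} .
\]
For all $k\gg0$, the sections in $\rho(B'_k)$ have no common zero on $R$. So $e\mid ke'$, and by \eqref{e:cover} the sets $D_+(\rho(s))$ with $s\in B'_k$ cover $M$. Thus $\rho$ defines a morphism $\phi:M\to\Proj B'=M'$ with $\phi\circ\varphi=\varphi'$ and $\phi^*\cA'^k\cong\cO_M(ke')$. Taking two consecutive values of $k$ gives $e\mid e'$ and $\phi^*\cA'\cong\cA^{e'/e}$.

For homogeneous $s$, the ring $B_{(s)}$ injects into the ring of functions on $\{s\neq0\}\subset R$, since $R$ is quasi-compact. So $\varphi$ factors through no closed subscheme of $M$ other than $M$. Applied to the equalizer of two choices of $\phi$, this shows that $\phi$ is unique. Applying (2) in both directions gives the uniqueness of $(M,\cA,e)$.

\emph{Weak normality.} Suppose that $\cat$ is the category of weakly normal varieties, and let $\eta:M^{wn}\to M$ be the weak normalization. Then $\varphi$ lifts to an invariant morphism $R\to M^{wn}$, and $(M^{wn},\eta^*\cA,e)$ satisfies (1). By (2) we obtain $\phi:M\to M^{wn}$, and $\eta\circ\phi=\mathrm{id}$ by uniqueness. As a section of a finite bijection, $\phi$ is a surjective closed immersion. Its target is reduced, so it is an isomorphism. Hence $M$ belongs to $\cat$.
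\end{proof}

\end{document}
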